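\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FIM}{\mathrm{FIM}}
\newcommand{\Pref}{\operatorname{Pref}}
\newcommand{\DEXPTIME}{\ensuremath{\mathsf{DEXPTIME}}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\title{Idempotent variables over free inverse monoids:\\
a direct proof of \DEXPTIME-completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\small
Mathematics Subject Classification: 20M18, 20F70, 68Q17

\medskip
Keywords: free inverse monoid, idempotent variable, Munn tree, alternation.
\end{center}

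\begin{abstract}
Diekert, Martin, S\'enizergues, and Silva showed that solvability of systems of
equations in idempotent variables over a free inverse monoid is in \DEXPTIME,
and that in rank at least two it is \DEXPTIME-hard for systems of two
equations. Both parts of their proof reduce to a theorem of Baader and
Narendran on language equations. We give a short proof which needs neither that
theorem nor any other result on language equations or tree automata. The upper
bound is a marking algorithm on sets of suffixes of the given equations. The
lower bound starts from alternating Turing machines and produces a single
equation. Hardness for a single equation was conjectured by the same authors.
\end{abstract}

\section{Introduction}

Makanin's algorithms decide solvability of equations in free monoids and in
free groups \cite{mak77,mak82}. Free inverse monoids behave differently. Their
elements have a simple description by finite trees, due to Scheiblich
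\cite{Scheiblich73} and Munn \cite{Munn74}, and yet Rozenblat proved that
solvability of equations is undecidable \cite{roz85}. Deis, Meakin, and
S\'enizergues \cite{DMS07} used Rabin's tree theorem to show that the problem
becomes decidable once the group image of every variable is prescribed. What
remains unknown in that situation is an idempotent for each variable.

The complexity of finding these idempotents was determined by Diekert, Martin,
S\'enizergues, and Silva \cite[Thm.~5.1]{DMSS}: the problem is in \DEXPTIME, and
it is hard for this class with two equations. For the upper bound they pass to
language equations over the free group, normalize them, and remove cancellation
in nondeterministic rounds. They then apply the algorithm of Baader and
Narendran \cite{BN01} for language equations over free monoids, which is based
on tree automata. For the lower bound they transform the hard instances of
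\cite{BN01} through several normal forms. The hardness of those instances rests
in turn on a theorem of Seidl about tree automata \cite{Seidl94}. We know of no
simpler proof in the literature.

This paper replaces both chains of reductions by direct arguments. For the upper
bound, we label each group element with the set of those suffixes of the
equations whose Munn trees contain it. A solution is then described by
conditions on single labels and on pairs of adjacent labels. Cancellation needs
no separate treatment: it just means that each edge is checked in both
directions. For the lower bound, we express acceptance of an alternating machine
by four kinds of inclusions between finite languages, and we put all of them
into one equation. This proves the theorem of \cite{DMSS} in full and confirms
the conjecture, stated in the conclusion of that paper, that one equation
suffices. Apart from Scheiblich's description, the only result we use is that
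alternating polynomial space captures \DEXPTIME\ \cite{CKS81}.

Several ingredients have earlier sources. Labelling a tree by sets of
expressions is familiar from set constraints \cite{AKVW93} and language
equations \cite{BN01,BO13}, and our marking algorithm is the usual emptiness
test for tree automata, written out. Keeping the history of a computation in a
word and checking it afterwards is in the spirit of the alternating pushdown
automata of \cite{CKS81}. From \cite{DMSS} we take three ideas: passing to
prefix closures, separating constraints by a prefix code, and excluding
cancellation by an auxiliary constraint together with a longest counterexample.
There the auxiliary constraint is a second equation. We choose the code so that
it can be part of the first.

\section{Preliminaries and notation}\label{sec:prel}

\paragraph{Words and groups.}
Let $A$ be a finite alphabet with an involution $a\mapsto\ov a$, which may have
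fixed points. We put $\ov{a_1\cdots a_m}=\ov{a_m}\cdots\ov{a_1}$ and write $1$
for the empty word. A word is \emph{reduced} if it has no factor $a\ov a$. The
reduced words form a group $F=F(A)$, whose product $g\cdot h$ is obtained from
the concatenation $gh$ by cancelling such factors. By $\Pref(P)$ we denote the
set of prefixes of words in $P$.

The Cayley graph of $F$, with edges $\{g,g\cdot a\}$ for $a\in A$, is a tree on
which $F$ acts by left multiplication. If $1\in P\subseteq F$, then $\Pref(P)$
is the smallest connected set containing $P$.

\paragraph{Free inverse monoids.}
Following \cite{Scheiblich73} and \cite[Sect.~2]{DMSS}, the monoid $\FIM(A)$
consists of the pairs $(P,g)$ with $P\subseteq F$ finite and prefix-closed and
$g\in P$. The product is
\[
(P,g)(Q,h)=(P\cup g\cdot Q,\;g\cdot h),
\]
and a letter $a$ stands for $(\{1,a\},a)$. The set $P$ is the \emph{Munn tree}
of $(P,g)$. The idempotents are the pairs $(P,1)$.

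\paragraph{Equations.}
Let $\Omega$ be a finite set of variables. An \emph{equation in idempotent
variables} is a pair of words $U,V$ over $A\cup\Omega$, written $U=V$. A
\emph{solution} of a system $\cS$ of such equations substitutes idempotents for
the variables so that every equation holds in $\FIM(A)$. We assume that every
variable occurs in $\cS$. The \emph{size} of $\cS$ is
$n=|A|+\sum_{(U,V)\in\cS}(|UV|+1)$.

An \emph{assignment} $\sigma$ maps each variable to a finite subset of $F$
containing~$1$. It is \emph{closed} if these sets are prefix-closed. To keep it
apart from the vertex $1\in F$, we write $\eps$ for the empty word over
$A\cup\Omega$. For a word $W$ over $A\cup\Omega$ define $\sigma[W]\subseteq F$ by
\begin{equation}\label{eq:rec}
\sigma[\eps]=\{1\},\qquad
\sigma[aW]=\{1\}\cup a\cdot\sigma[W],\qquad
\sigma[XW]=\sigma(X)\cup\sigma[W],
\end{equation}
where $a\in A$ and $X\in\Omega$. Note that $1\in\sigma[W]$ for all $W$. Let
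$\pi(W)\in F$ be obtained from $W$ by erasing the variables and reducing. If
$\sigma$ is closed, then the substitution $X\mapsto(\sigma(X),1)$ gives $W$ the
value $(\sigma[W],\pi(W))$. Hence solutions are the same as closed assignments
with $\sigma[U]=\sigma[V]$ and $\pi(U)=\pi(V)$ for all equations $U=V$.

\paragraph{Complexity.}
\DEXPTIME\ is deterministic time $2^{n^{\Oh(1)}}$, and hardness refers to
polynomial-time many-one reductions. An alternating Turing machine has
existential and universal states. Its \emph{accepting} configurations form the
least set containing each existential configuration with some successor in the
set, and each universal configuration with all successors in the set. Thus a
universal configuration without successors accepts. By \cite{CKS81}, every
language in \DEXPTIME\ is accepted by an alternating one-tape machine working in
polynomial space.

\section{Deciding equations in idempotent variables}

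\begin{theorem}\label{thm:main}
There is a deterministic algorithm with running time $2^{\Oh(n)}$ for the
following problem.

{\bf Input.} A system $\cS$ of size $n$ of equations in idempotent variables.

{\bf Question.} Is $\cS$ solvable in $\FIM(A)$?

For every fixed $A$ with four distinct letters $\alpha,\ov\alpha,\beta,\ov\beta$,
the problem is \DEXPTIME-hard, even if $\cS$ consists of a single equation.
\end{theorem}

Hardness for two equations follows by adding a trivial equation.
Section~\ref{sec:ub} gives the algorithm and Section~\ref{sec:lb} the reduction.

\subsection{Upper bound: labelling the group}\label{sec:ub}

The algorithm first tests $\pi(U)=\pi(V)$ for all equations, and rejects if a
test fails. Assume from now on that all tests succeed. We begin by showing that
closedness can be ignored.

\begin{lemma}\label{lem:closed}
The system $\cS$ is solvable if and only if some assignment $\sigma$ satisfies
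$\sigma[U]=\sigma[V]$ for all its equations.
\end{lemma}

\begin{proof}
Given $\sigma$, let $\sigma'(X)=\Pref(\sigma(X))$. It suffices to show
$\sigma'[W]=\Pref(\sigma[W])$ for all $W$. As $\Pref$ commutes with unions, this
follows from \eqref{eq:rec} by induction, provided that
\[
\{1\}\cup a\cdot\Pref(P)=\Pref(\{1\}\cup a\cdot P)
\qquad\text{whenever } 1\in P\subseteq F.
\]
Now $a\cdot\Pref(P)$ is the smallest connected set containing $a\cdot P$, and it
contains the neighbour $a$ of $1$. So both sides are the smallest connected set
containing $\{1\}\cup a\cdot P$.
\end{proof}

Let $\cW$ consist of the variables and of all suffixes, including $\eps$, of the
sides of the equations. Then $|\cW|\le 2n+1$. A \emph{type} is a set
$t\subseteq\cW$ such that
\begin{align}
U\in t&\iff V\in t &&\text{for every equation } U=V,\label{eq:t1}\\
XW\in t&\iff X\in t\text{ or }W\in t &&\text{for all } XW\in\cW,\ X\in\Omega.
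\label{eq:t2}
\end{align}
For types $s,t$ and $a\in A$, write $s\xrightarrow{a}t$ if $\eps\notin t$ and
\begin{align}
aW\in t&\iff W\in s &&\text{for all } aW\in\cW,\label{eq:e1}\\
\ov aW\in s&\iff W\in t\text{ or }\eps\in s &&\text{for all }\ov aW\in\cW.
\label{eq:e2}
\end{align}
Both $\cW$ and $\emptyset$ are types, and $\emptyset\xrightarrow{a}\emptyset$
for all $a$. A \emph{labelling} is a map $\lambda$ from $F$ to types such that
$\lambda(1)=\cW$, all but finitely many labels are empty, and
$\lambda(g)\xrightarrow{a}\lambda(ag)$ whenever the word $ag$ is reduced. Note
that reduced words are extended on the left here.

\begin{lemma}\label{lem:label}
The system $\cS$ is solvable if and only if a labelling exists.
\end{lemma}

\begin{proof}
If $\sigma$ is a solution, put $\lambda(g)=\{W\in\cW\mid g\in\sigma[W]\}$. Then
\eqref{eq:t1} holds because $\sigma[U]=\sigma[V]$, and
\eqref{eq:t2}--\eqref{eq:e2} restate \eqref{eq:rec}. Since the sets $\sigma[W]$
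are finite and contain $1$, and $\sigma[\eps]=\{1\}$, this is a labelling.

Conversely, a labelling $\lambda$ defines the assignment
$\sigma(X)=\{g\mid X\in\lambda(g)\}$. We claim that
\[
g\in\sigma[W]\iff W\in\lambda(g)\qquad\text{for all } g\in F,\ W\in\cW.
\]
By \eqref{eq:t1} and Lemma~\ref{lem:closed}, the claim makes $\cS$ solvable. We
use induction on $|W|$. For $g=1$ both sides are true, so let $g\ne1$. Then
$\eps\notin\lambda(g)$, which settles the empty word. For a word $XW$ use
\eqref{eq:t2}. For a word $aW$ we have
\[
g\in\sigma[aW]\iff\ov a\cdot g\in\sigma[W]\iff W\in\lambda(\ov a\cdot g)
\iff aW\in\lambda(g).
\]
If $g$ begins with $a$, the last step is \eqref{eq:e1} for
$\lambda(\ov a\cdot g)\xrightarrow{a}\lambda(g)$. Otherwise $\ov ag$ is reduced,
and the last step is \eqref{eq:e2} for
$\lambda(g)\xrightarrow{\ov a}\lambda(\ov ag)$.
\end{proof}

It remains to search for a labelling. Let $M_0=A\times\{\emptyset\}$, and let
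$M_{k+1}$ be the set of pairs $(a,s)$ of a letter and a type such that
\[
\text{for every letter } b\ne\ov a\text{ there is }(b,t)\in M_k
\text{ with } s\xrightarrow{b}t.
\]
We have $M_0\subseteq M_1$, so the sequence increases. It becomes constant at
some index $N\le|A|\,2^{|\cW|}$.

\begin{lemma}\label{lem:mark}
A labelling exists if and only if for every $b\in A$ there is $(b,t)\in M_N$
with $\cW\xrightarrow{b}t$.
\end{lemma}

\begin{proof}
Let $\lambda$ be a labelling. It is enough to show that $(a,\lambda(ag))\in M_N$
for all reduced words $ag$. This holds if the label is empty, so if it fails,
there is a longest counterexample $ag$. But then the longer words $bag$ with
$b\ne\ov a$ witness $(a,\lambda(ag))\in M_{N+1}=M_N$.

For the converse, put $\lambda(1)=\cW$ and label the letters as the condition
provides. Suppose that $\lambda(ag)$ has been chosen with
$(a,\lambda(ag))\in M_k$. If $k>0$, label the words $bag$ with $b\ne\ov a$ by
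witnesses from $M_{k-1}$. If $k=0$, label them by $\emptyset$. In this way every
word of length greater than $N$ receives the empty label.
\end{proof}

The types, the relations $\xrightarrow{a}$, and the set $M_N$ can be computed in
time polynomial in $n$ and $2^{|\cW|}$. By Lemmas~\ref{lem:label}
and~\ref{lem:mark}, this proves the upper bound in Theorem~\ref{thm:main}.

\subsection{Lower bound: one equation suffices}\label{sec:lb}

The reduction passes through the following constraints.

\begin{definition}
A \emph{system of inclusions} consists of a finite alphabet $\Sigma$, a
\emph{start condition} $w_0\in S$, where $w_0\in\Sigma^+$ and $S$ is a variable,
and finitely many expressions
\begin{equation}\label{eq:incl}
uX\le\sum_{j\in J}v_jY_j\qquad\text{with } u,v_j\in\Sigma\cup\{1\},
\end{equation}
where $X$ and the $Y_j$ are variables and $J$ is finite, possibly empty. A
\emph{solution} $\rho$ maps the variables to finite subsets of $\Sigma^*$ such
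that $w_0\in\rho(S)$ and, for each expression \eqref{eq:incl}, every
\emph{nonempty} word $w\in\rho(X)$ satisfies $uw\in\bigcup_{j}v_j\rho(Y_j)$.
\end{definition}

The empty word is exempted because it belongs to every Munn tree.

\subsubsection{From machines to inclusions}

\begin{proposition}\label{prop:atm}
Solvability of systems of inclusions is \DEXPTIME-hard.
\end{proposition}

\begin{proof}
Fix an alternating one-tape machine with tape alphabet $\Gamma$ and a polynomial
space bound. On a given input it stays in the cells $1,\dots,m$, which initially
hold $s_1,\dots,s_m$. Let $\Sigma=\{1,\dots,m\}\times\Gamma$, and call $i$ the
\emph{cell} of the letter $(i,s)$. Put $w_0=(1,s_1)\cdots(m,s_m)$.

A word \emph{shows} the letter $c$ if $c$ is its leftmost letter with the cell
of $c$. A \emph{log} is a word in $\Sigma^*w_0$. A log $w$ shows exactly one
letter for each cell and so describes a tape. The log $(i,s)w$ describes the
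tape obtained by writing $s$ into cell $i$.

We make the head position part of the state. This gives a set $Q$ of
polynomially many states, with initial state $q_0$. A state $q$ and a log $w$
determine a configuration $(q,w)$. Suppose that the head of $q$ is on the cell
of $c$. Each transition available in state $q$ on reading $c$ is described by a
pair $(d,q')\in\Sigma\times Q$: it writes $d$ and enters $q'$. A \emph{move} is
a triple $r=(q,c,D)$, where $D$ is the set of all these pairs if $q$ is
universal, and $D$ consists of any one of them if $q$ is existential. Thus
$(q,w)$ is accepting if and only if there is a move $(q,c,D)$ such that $w$
shows $c$ and $(q',dw)$ is accepting for all $(d,q')\in D$.

We use variables $T_q$, $Y_r$, $X_c$, and $Z$, the start condition
$w_0\in T_{q_0}$, and the inclusions
\begin{align}
T_q&\le\sum_{r=(q,c,D)}Y_r &&\text{for each } q\in Q,\label{eq:a}\\
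Y_r&\le X_c &&\text{for each move } r=(q,c,D),\label{eq:b}\\
dY_r&\le T_{q'} &&\text{for each move } r=(q,c,D)\text{ and }(d,q')\in D,
\label{eq:c}\\
X_c&\le cZ+\sum_{d}dX_c &&\text{for each } c\in\Sigma.\label{eq:d}
\end{align}
In \eqref{eq:d}, $d$ ranges over the letters whose cell differs from that of
$c$. The system can be written down in polynomial time.

Suppose that the machine accepts. Then there is a finite tree with root
$(q_0,w_0)$ in which each node $(q,w)$ carries a move $(q,c,D)$ such that $w$
shows $c$, and has the children $(q',dw)$ for $(d,q')\in D$. Let $\rho(T_q)$ and
$\rho(Y_r)$ be the sets of logs at nodes with state $q$ and with move $r$,
respectively. Let $\rho(Z)$ consist of all words not longer than the longest of
these logs, and let $\rho(X_c)$ consist of the words in $\rho(Z)$ that show $c$.
This is a solution.

Conversely, let $\rho$ be a solution. By \eqref{eq:d} and induction on length, a
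word in $\rho(X_c)$ shows $c$ as soon as it contains some letter with the cell
of $c$. In particular, every log in $\rho(X_c)$ shows $c$. We claim that $(q,w)$
is accepting for every log $w\in\rho(T_q)$. If not, then by finiteness there is
a counterexample with $w$ of maximal length. By \eqref{eq:a} we have
$w\in\rho(Y_r)$ for some move $r=(q,c,D)$, and by \eqref{eq:b} the log $w$ shows
$c$. By \eqref{eq:c} and maximality, $(q',dw)$ is accepting for all
$(d,q')\in D$. So $(q,w)$ is accepting, a contradiction. The claim applies to
$(q_0,w_0)$, hence the machine accepts.
\end{proof}

\subsubsection{From inclusions to one equation}

\begin{proposition}\label{prop:one}
Let $A$ contain four distinct letters $\alpha,\ov\alpha,\beta,\ov\beta$. From a
system of inclusions one can compute, in polynomial time, one equation in
idempotent variables which is solvable in $\FIM(A)$ if and only if the system is
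solvable.
\end{proposition}

\begin{proof}
Add a fresh variable $G$ and, for every variable $X$ including $G$, the
\emph{guard}
\[
X\le\sum_{c\in\Sigma}cG.
\]
Any solution extends to the guards: take for $G$ all words up to a sufficiently
large length.

Call the words in $\{\alpha,\beta\}^*$ \emph{positive}. They are reduced. The
positive words $\beta$ and $p_k=\alpha\beta^k\alpha$, for $k\ge0$, form a prefix
code, that is, none is a prefix of another. Identify the letters of $\Sigma$
with $p_1,\dots,p_{|\Sigma|}$, so that $\Sigma^*$ consists of positive words.
Give the start condition the \emph{tag} $p_0$, the $k$-th original inclusion the
tag $p_k$, and every guard the tag $\beta$. To the start condition, and to each
inclusion or guard \eqref{eq:incl} with tag $p$, we attach two words:
\[
\begin{array}{c|c|c}
 &\text{left word}&\text{right word}\\ \hline
\rule{0pt}{3ex}w_0\in S & p_0w_0\,\ov{p_0w_0} & p_0\,S\,\ov{p_0}\\[1ex]
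uX\le\sum_j v_jY_j & pu\,X\,\ov{pu} &
 pu\,\ov{pu}\;\prod_j\bigl(pv_j\,Y_j\,\ov{pv_j}\bigr)
\end{array}
\]
Let $U$ be the product of all left words and $V$ the product of all right words.
The output is the equation $UV=V$, which has polynomial size.

Both $U$ and $V$ are products of blocks $z\ov z$ and $zX\ov z$ with $z$
positive. Under a closed assignment $\sigma$, these blocks are idempotents with
Munn trees
\[
\sigma[z\ov z]=\Pref(z),\qquad
\sigma[zX\ov z]=\Pref(z)\cup z\cdot\sigma(X).
\]
Multiplying idempotents takes the union of their Munn trees. So $\sigma$ solves
the equation if and only if $\sigma[U]\subseteq\sigma[V]$.

Let $\rho$ solve the system with its guards, and put
$\sigma(X)=\Pref(\{1\}\cup\rho(X))$, with prefixes taken in
$\{\alpha,\beta\}^*$. Every element of $\sigma[U]$ is a prefix of $p_0w_0$, or
of $pu$, or of $puw$ with $1\ne w\in\rho(X)$, for some inclusion or guard
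\eqref{eq:incl} with tag $p$. All these words lie in $\sigma[V]$, which is
prefix-closed. Hence $\sigma$ solves the equation.

Conversely, let $\sigma$ be closed with $\sigma[U]\subseteq\sigma[V]$. Observe
that in each block $zY\ov z$ of $V$, the word $z$ ends in $\alpha$ and has
length at least two.

\emph{Step 1: no word in any $\sigma(X)$ begins with $\ov\alpha$.} Otherwise let
$g\in\sigma(X)$ be a longest such word, over all variables. The word $\beta g$
is reduced, and the guard of $X$ puts it into $\sigma[U]\subseteq\sigma[V]$.
Since it is not positive, $\beta g=z\cdot h$ for some block $zY\ov z$ of $V$ and
some $h\in\sigma(Y)$. Thus $h=\ov z\cdot\beta g$. The word $\ov z$ begins with
$\ov\alpha$, has length at least two, and contains only the letters
$\ov\alpha,\ov\beta$. Its last letter may cancel against $\beta$, but none of
its letters can cancel against the first letter $\ov\alpha$ of $g$. So $h$
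begins with $\ov\alpha$ and is longer than $g$, a contradiction.

\emph{Step 2: $\rho(X)=\sigma(X)\cap\Sigma^*$ solves the original system.} By
Step~1, no cancellation occurs in the products $z\cdot\sigma(Y)$ that come from
$V$. Hence every element which a right word contributes to $\sigma[V]$ either
begins with its tag or is a prefix of its tag. As the tags form a prefix code,
an element of $\sigma[V]$ beginning with $p_k$ must come from the unique right
word with tag $p_k$.

For $p_0w_0\in\sigma[U]$ this gives $w_0\in\sigma(S)$, since $w_0\ne1$. Now take
an original inclusion \eqref{eq:incl} with tag $p$, and let
$1\ne w\in\rho(X)$. The word $puw$ lies in $\sigma[U]$ and is not a prefix of
$pu$. Hence, for some $j$, either $uw=v_jh$ with $h\in\sigma(Y_j)$, or $uw$ is a
prefix of $v_j$. The second case is an instance of the first with $h=1$, because
$uw\in\Sigma^+$, $v_j\in\Sigma\cup\{1\}$, and $\Sigma$ is a prefix code. The
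prefix property also shows that $uw=v_jh$ implies $h\in\Sigma^*$. Therefore
$uw\in v_j\rho(Y_j)$, as required.
\end{proof}

Propositions~\ref{prop:atm} and~\ref{prop:one} give the lower bound, and
Theorem~\ref{thm:main} is proved.

\subsection*{Conclusion and an open question}

The lifting problem of \cite{DMS07} asks whether a given solution $\gamma$ in
$F$ of a system with ordinary variables is the image of a solution in
$\FIM(A)$. As explained in \cite[Sect.~4]{DMSS}, it reduces to our problem by
writing each variable $X$ as an idempotent variable followed by $\gamma(X)$, and
it coincides with our problem when $\gamma$ is trivial. By
Theorem~\ref{thm:main}, it is therefore \DEXPTIME-complete already for one
equation, provided $A$ contains four distinct letters
$\alpha,\ov\alpha,\beta,\ov\beta$.

Our reduction uses a number of variables that grows with the input. We have not
determined the complexity of a single equation with a fixed number of idempotent
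variables.

\end{document}
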